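\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,mathpazo}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ead}{\cE_p^{\mathrm{ad}}}
\newcommand{\htimes}{\mathbin{\hat{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{definition}{Definition}[section]
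\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{A short proof of the interpolation formula for half-ordinary Rankin convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loeffler's theorem on the $p$-adic Rankin--Selberg $L$-function of a Hida family and a universal deformation family. One unfolding and one residue calculation cover all critical values and all local types at $p$, and a polynomial in $U_p$ takes the place of holomorphic projection.
\end{abstract}

\maketitle

\section{Introduction}

The critical values of the Rankin--Selberg $L$-function of two newforms $f$ and $g$ vary $p$-adically when both forms move in ordinary families, by a theorem of Hida \cite{Hi88}. Loeffler \cite[\S 4]{Lo20} showed that only the form $f$ of larger weight needs to stay ordinary: $g$ may range over a whole universal deformation space, giving a function of four variables. He states an explicit formula for its values, and refers for the proof to the parallel calculations of \cite{Lo18}. A full proof, which also allows general tame levels, was given by Hao and Loeffler \cite{HL}.

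This note proves the theorem of \cite{Lo20}, including the construction of the function and the exact constants, by a shorter route. The result is Theorem \ref{thm:main}. As in \cite{Lo20}, the tame level is $1$, the ramification at $p$ is arbitrary, and $g$ may have weight one. We quote Hida's control theorem, the theory of newforms, and the analytic continuation of Eisenstein series.

The framework is that of Shimura \cite{Sh76} and Hida \cite{Hi85,Hi88}: multiply $g$ by an Eisenstein series, and apply a linear functional attached to $f$. We shorten the calculation by putting the $p$-depletion on $g$ alone, and all the derivatives on the Eisenstein series. The depletion of $g$ is $P_p(g,V)g$, where $P_p(g,X)$ is the Euler polynomial and $V$ is the operator $q\mapsto q^p$. In the unfolded integral $V$ acts as a scalar, so the Euler factor appears by substitution. The Eisenstein series is then a single lattice sum, valid throughout the critical range. Its non-constant Fourier coefficients are residues, and its constant term never enters. Finally, the non-holomorphic terms are removed by a polynomial in $U_p$, whose effect cancels between the two sides of the formula.

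We construct the $p$-adic $L$-function in \S\ref{sect:families}, make the complex calculations in \S\ref{sect:periods}, and combine the two in \S\ref{sect:main}. The last section compares the argument with earlier ones.

\section{Families of modular forms}\label{sect:families}

\subsection{Operators at $p$}

Fix an odd prime $p$ and an isomorphism $\CC\cong\Qpb$. Dirichlet characters will have $p$-power modulus and vanish on multiples of $p$, even when trivial. We write $k+\psi$ for the character $z\mapsto z^k\psi(z)$ of $\Zp^\times$. Let $\tau=x+iy$ be the variable on the upper half-plane $\fH$, and put $q=e^{2\pi i\tau}$ and $\theta=q\,\frac{d}{dq}$. For a function $F$ of weight $k$, set
\[
UF(\tau)=\frac1p\sum_{u=0}^{p-1}F\Big(\frac{\tau+u}{p}\Big),\quad
VF(\tau)=F(p\tau),\quad
W_rF(\tau)=\tau^{-k}F\Big(\frac{-1}{p^r\tau}\Big),\quad
F^*(\tau)=\overline{F(-\bar\tau)}.
\]
Then $W_r$ respects products, and
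\begin{equation}\label{eq:W}
W_{r+1}V=W_r,\qquad W_{r+1}=p^kVW_r.
\end{equation}
On periodic functions $UV=1$, and
\begin{equation}\label{eq:U}
U\Big(\sum c_n(y)q^n\Big)=\sum c_{pn}(y/p)\,q^n.
\end{equation}
We also let $U$ and $V$ act on formal $q$-series. We write $F^{[p]}=(1-VU)F$ for the $p$-depletion, and $eF=\lim_n U^{n!}F$ whenever this limit exists $p$-adically, coefficient by coefficient.

We use the following facts about newforms \cite[\S 4.6]{Mi}. The cusp forms of $p$-power level, of given weight and character, are spanned by the $V^ng$ with $g$ a newform, and distinct newforms generate orthogonal subspaces. Let $g$ be new of weight $\ell$, level $p^b$ and character $\chi_g$. Then $\sum_n a_{p^n}(g)X^n=P_p(g,X)^{-1}$ for a polynomial $P_p(g,X)$ whose reciprocal roots are algebraic integers dividing $p^{\ell-1}$. We have
\begin{equation}\label{eq:new}
g^{[p]}=P_p(g,V)\,g,\qquad W_bg=p^b\lambda_{p^b}(g)\,g^*.
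\end{equation}
The first identity expresses the multiplicativity of $a_n(g)$, and the second defines the non-zero constant $\lambda_{p^b}(g)$.

\subsection{The ordinary family}

Let $f$ be an ordinary newform of weight $k\ge2$ and level $p^a$. If $a\ge1$, put $\alpha=a_p(f)$ and $f_\alpha=f$. If $a=0$, let $\alpha$ be the unit root and $\beta$ the other root of $X^2-a_p(f)X+p^{k-1}$, and put $f_\alpha=f-\beta Vf$. In both cases $Uf_\alpha=\alpha f_\alpha$.

The forms $f_\alpha$ of weight $k$ and character $\psi$ are a basis of $S_k^{\ord}(\psi)=eS_k(p^r,\psi)$, for any $r\ge1$ such that $\psi$ is defined modulo $p^r$. Let $\lambda_{f,\alpha}$ be the coordinate along $f_\alpha$ in this basis.

Let $\Lambda=\Zp[[\Zp^\times/\{\pm1\}]]$, with canonical character $\bk_1$. Let $\bh$ be the ordinary cuspidal Hecke algebra of tame level $1$.

\begin{theorem}[Hida; see {\cite[\S 1]{Hi86}, \cite[\S 7.3]{Hi93}}]\label{thm:hida}
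The $\Lambda$-module $\bh$ is finite projective, and is spanned by the operators $T_n$, $n\ge1$. For $k\ge2$ and $\psi(-1)=(-1)^k$, the algebra $\bh\otimes_{\Lambda,k+\psi}\Qpb$ is the Hecke algebra of $S_k^{\ord}(\psi)$. It is thus a product of copies of $\Qpb$ indexed by the $f_\alpha$.
\end{theorem}

For a $\Lambda$-algebra $B$, put $\cS^{\ord}(B)=\operatorname{Hom}_\Lambda(\bh,B)=\cS^{\ord}(\Lambda)\otimes_\Lambda B$, and embed this in $qB[[q]]$ by $\phi\mapsto\sum\phi(T_n)q^n$. A series lies in $\cS^{\ord}(B)$ exactly when its coefficients satisfy all the finite $\Lambda$-linear relations among the $T_n$. For $B=\Qpb$ with weight $k+\psi$ as in the theorem, we recover $S_k^{\ord}(\psi)$.

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$. Let $\cT_\fa$ be the normalisation of an irreducible component of $\bh\otimes_{\Zp}\cO$, and $\cK$ its fraction field. A \emph{classical point} of $\cT_\fa$ is a $\Qpb$-point of some weight $k+\psi$ with $k\ge2$. It determines a form $f_\alpha$, and we denote it by $f$.

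If $\mathfrak p$ is the kernel of such a point, then $\bh\otimes_\Lambda(\cT_\fa)_{\mathfrak p}$ is finite \'etale over $(\cT_\fa)_{\mathfrak p}$, by Theorem \ref{thm:hida}. Its natural map onto $(\cT_\fa)_{\mathfrak p}$ is therefore cut out by an idempotent $1_\fa$, which specialises to the projector onto $f_\alpha$. As an element of $\bh\otimes_\Lambda\cK$, this idempotent does not depend on $\mathfrak p$. Evaluation at $1_\fa$ is Hida's functional \cite{Hi88}
\[
\lambda_\fa:\cS^{\ord}(\cT_\fa)\longrightarrow\cK.
\]
Its image is a fractional ideal $J_\fa$ contained in each $(\cT_\fa)_{\mathfrak p}$, and it specialises at $f$ to $\lambda_{f,\alpha}$.

\subsection{The second family}

Let $\cR$ be a profinite $\Zp$-algebra, with a series $\cG\in q\cR[[q]]$ and a continuous character $\bk_2:\Zp^\times\to\cR^\times$. A \emph{point} of $\cR$ is a continuous homomorphism to the integers of a finite extension of $\QQ_p$ in $\Qpb$.

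\begin{definition}\label{def:family}
We denote a point by $\theta^t(g)$, for $t\ge0$ and $g$ a newform of $p$-power level and weight $\ell\ge1$, if it sends $\cG$ to $\theta^t(g^{[p]})$ and $\bk_2$ to $\ell+2t+\chi_g$. It is \emph{classical} if $t=0$. We call $(\cR,\cG,\bk_2)$ a \emph{modular family} if no non-zero element of $\cR$ vanishes at all classical points.
\end{definition}

\begin{example}\label{ex:univ}
The prime-to-$p$ Hecke algebra of $p$-adic cusp forms of tame level $1$ over $\cO$ is the inverse limit of the prime-to-$p$ Hecke algebras of finite sums of spaces $S_\ell(\Gamma_1(p^r))$. These act diagonalisably, through the eigenvalues of newforms. So each local factor $\cT(\bar\rho)$ of the limit is a modular family, with $\cG=\sum_{p\nmid n}T_nq^n$ and $\bk_2$ the weight character.

This is the family used in \cite[\S 4]{Lo20}. Under the hypotheses on $\bar\rho$ made there, $\cT(\bar\rho)$ is the universal deformation ring of $\bar\rho$, of relative dimension $3$, by work of B\"ockle \cite{Bo} and Emerton \cite{Em}. That identification interprets the base, but plays no part in the proof.
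\end{example}

\subsection{The $p$-adic $L$-function}

Fix a modular family, put $B=\Lambda\htimes_{\Zp}\cR$, and let
\[
\cE=\sum_{p\nmid m}\Big(\sum_{c\mid m}c^{\bk_1-\bk_2-1}\Big)q^m\in B[[q]].
\]

\begin{proposition}\label{prop:Xi}
The limit $\Xi=e(\cG\cE)$ exists in $B[[q]]$, and lies in $\cS^{\ord}(B)$.
\end{proposition}

\begin{proof}
Consider the points $(k,g)$ of $B$ with $g$ classical, of weight $\ell$ say, and $k\ge\ell+3$ an even integer. The ring $B$ is a finite product of copies of $\cR[[T]]$, and a non-zero power series over a $p$-adic integer ring has finitely many zeros in the open unit disc. Varying first $k$ and then $g$, we see that evaluation at these points is injective on $B$. Since $B$ is compact, evaluation is a closed embedding into a product of $p$-adic integer rings.

Both the convergence of the coefficients and the linear relations defining $\cS^{\ord}(B)$ can therefore be checked at each $(k,g)$. There $\cE$ becomes the depletion of a holomorphic Eisenstein series of weight $k-\ell\ge3$ and character $\chi_g^{-1}$. So $\cG\cE$ becomes a classical cusp form of weight $k$ and trivial character, for which the limit exists and lies in $S_k^{\ord}(1)$.
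\end{proof}

\begin{definition}\label{def:L}
Put $\cA=\cT_\fa\htimes_{\Zp}\cR$. Viewing $\Xi$ in $\cS^{\ord}(\cA)$, we set $\cL=\lambda_\fa(\Xi)\in J_\fa\otimes_{\cT_\fa}\cA$.
\end{definition}

For the family of Example \ref{ex:univ}, this is the function defined in \cite[\S 4]{Lo20}. It is regular at every point $\nu$ of $\cA$ whose first coordinate is a classical point $f$, and $\cL(\nu)=\lambda_{f,\alpha}(\Xi_\nu)$.

\section{Rankin--Selberg periods}\label{sect:periods}

In this section $f$ is an ordinary newform of weight $k$ and level $p^a$, and $g$ is any newform of weight $\ell<k$ and level $p^b$.

\subsection{A linear functional}

For $r\ge1$ and $\psi$ a character modulo $p^r$, let $\cC_k(p^r,\psi)$ be the space of continuous functions $F$ on $\fH$ which transform under $\Gamma_0(p^r)$ with weight $k$ and character $\psi$, and for which $y^{k/2}|F|$ is bounded. It is stable under $U$, and $W_r$ maps it to $\cC_k(p^r,\psi^{-1})$. Put
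\begin{equation}\label{eq:pet}
(F,H)=p^{-r}\int_{\Gamma_0(p^r)\backslash\fH}\overline FH\,y^{k-2}\,dx\,dy,
\qquad
\langle f,f\rangle=p^{-a}\int_{\Gamma_0(p^a)\backslash\fH}|f|^2\,y^{k-2}\,dx\,dy.
\end{equation}
Thus $(f,f)=\langle f,f\rangle$ if $a\ge1$, and $(f,f)=(1+p^{-1})\langle f,f\rangle$ if $a=0$.

Up to a constant independent of $r$, the pairing $(F,H)$ is the mean value of $\overline FHy^k$. It therefore extends to all congruence subgroups, and is invariant under the unitary weight $k$ action of $\mathrm{GL}_2^+(\QQ)$. Applying this to $\left(\begin{smallmatrix}1&u\\0&p\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\p^r&0\end{smallmatrix}\right)$ gives the usual adjunctions
\begin{equation}\label{eq:adj}
(UF,H)=(F,p^kVH),\qquad (W_rF,H)=(-1)^k(F,W_rH).
\end{equation}

Following Hida \cite{Hi85}, we use the pairing to extend $\lambda_{f,\alpha}$, up to a scalar, to non-holomorphic functions.

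\begin{definition}
For $r\ge\max(a,1)$ and $H\in\cC_k(p^r,\chi_f)$, let
\[
\mu(H)=\alpha^{-r}(f_\alpha^*,W_rH)=(-1)^k\alpha^{-r}(W_rf_\alpha^*,H).
\]
\end{definition}

\begin{proposition}\label{prop:mu}
The value $\mu(H)$ is independent of $r$, and $\mu(UH)=\alpha\mu(H)$. For a holomorphic cusp form $h$ we have $\mu(h)=\mu(f_\alpha)\,\lambda_{f,\alpha}(eh)$.
\end{proposition}

\begin{proof}
The first two claims follow from \eqref{eq:W} and \eqref{eq:adj}, which give
\[
(f_\alpha^*,W_{r+1}H)=(Uf_\alpha^*,W_rH)=\alpha(f_\alpha^*,W_rH),
\qquad
(W_rf_\alpha^*,UH)=(W_{r+1}f_\alpha^*,H).
\]
Since $UV=1$, composing with $V$ multiplies both $\mu$ and $\lambda_{f,\alpha}\circ e$ by $\alpha^{-1}$. So on cusp forms they are determined by their values on newforms. Both vanish on newforms other than $f$; for $\mu$, this is because $W_rf_\alpha^*$ is a combination of the $V^nf$. They are thus proportional, and we compare them at $f_\alpha$.
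\end{proof}

\begin{definition}\label{def:ad}
We set
\[
\Ead(f)=
\begin{cases}
\big(1-\frac{p^{k-1}}{\alpha^2}\big)\big(1-\frac{p^{k-2}}{\alpha^2}\big)&\text{if $a=0$},\\[1ex]
\big(\frac{p^{k-1}}{\alpha^2}\big)^aG(\chi_f)&\text{if $a\ge1$},
\end{cases}
\qquad\text{where}\quad
G(\chi_f)=\sum_{v\in(\ZZ/p^a)^\times}\chi_f(v)e^{2\pi iv/p^a}.
\]
\end{definition}

If $f$ is semistable but not crystalline, then $a=1$ and $\chi_f$ is trivial, so $G(\chi_f)=-1$. The definition therefore agrees with all three cases listed in \cite{Lo20}.

\begin{proposition}\label{prop:norm}
We have $\mu(f_\alpha)=(-1)^k\Ead(f)\langle f,f\rangle\ne0$.
\end{proposition}

\begin{proof}
Suppose $a=0$. Then $k\ge12$ is even and $W_0f=f=f^*$, so
\[
\mu(f_\alpha)=(1-\beta/\alpha)\mu(f),\qquad
\mu(f)=\alpha^{-1}(f_\alpha^*,p^kVf)=(f_\alpha^*,f)=(f,f)-\beta(Vf,f).
\]
Pairing $a_p(f)f=Uf+p^{k-1}Vf$ with $f$ gives $a_p(f)(f,f)=p^k(f,Vf)+p^{k-1}(Vf,f)$. The left side is real, so $(Vf,f)$ is real and equals $p^{-k}(\alpha+\beta)\langle f,f\rangle$. Hence $\mu(f)=(1-\frac{\beta}{p\alpha})\langle f,f\rangle$, which gives the formula. Both factors of $\Ead(f)$ are $p$-adic units.

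Suppose $a\ge1$. Write $M=p^a$ and $W_af=\omega f^*$, so that $\mu(f)=\alpha^{-a}\omega\langle f,f\rangle\ne0$. The value of $\omega$ is classical \cite[\S 2]{AL}; we derive it to fix the sign. In
\[
\alpha^af(\tau)=U^af(\tau)=M^{-1}\sum_{u\bmod M}f\Big(\frac{\tau+u}{M}\Big),
\]
the terms with $p\mid u$ contribute $p^{-1}\alpha^{a-1}f(\tau/p)$. For $p\nmid u$, a matrix $\left(\begin{smallmatrix}u&*\\M&v\end{smallmatrix}\right)\in\Gamma_0(M)$ sends $\tau-v/M$ to $u/M-1/(M^2\tau)$. Applying $W_a$ therefore gives
\[
\alpha^aW_af=p^{-1}\alpha^{a-1}W_{a+1}f+M^{k-1}\sum_{v\in(\ZZ/M)^\times}\chi_f(v)f(\tau-v/M).
\]
By \eqref{eq:W}, $W_{a+1}f$ is a series in $q^p$. Comparing coefficients of $q$ yields $\alpha^a\omega=(-1)^kM^{k-1}G(\chi_f)$.
\end{proof}

\subsection{Unfolding}

Put $w=k-\ell\ge1$ and $\chi=\chi_f\chi_g^{-1}$, so that $\chi(-1)=(-1)^w$. For $\operatorname{Re}s$ large, and with $\sigma=s+1-k$, define
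\begin{align*}
L^{(p)}(f,g^*,s)&=L(\chi,w+2\sigma)\sum_{p\nmid n}a_n(f)a_n(g^*)n^{-s},\\
E_s(\tau)&=\sum_{c\ge1}\sum_{d\in\ZZ}\frac{\chi(c)}{(c\tau+d)^w}\Big(\frac{y}{|c\tau+d|^2}\Big)^{\sigma}.
\end{align*}
Since $\chi(p)=0$, the first is the Rankin--Selberg $L$-function with its Euler factor at $p$ removed. The second is half of the same sum over all $(c,d)\ne(0,0)$. It therefore has weight $w$ and character $\chi$ on $\Gamma_0(p^r)$, for $r\ge\max(a,b,1)$.

We use the classical continuation theorem for Eisenstein series of positive weight (see \cite[\S 9]{Sh07} or \cite[\S 7.2]{Mi}): $E_s(\tau)$ extends to an entire function of $s$, continuous in $(\tau,s)$, with polynomial growth at every cusp, locally uniformly in $s$. Thus $\mu(hE_s)$ is defined and entire for any cusp form $h$ of weight $\ell$, character $\chi_g$ and $p$-power level.

\begin{proposition}\label{prop:unfold}
Let $P$ be any polynomial, and put $X=p^{s-\ell}/\alpha$. Then
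\[
\mu\big((P(V)g)\cdot E_s\big)=(-1)^w\,(pX)^b\lambda_{p^b}(g)\,\frac{P(X)}{P_p(g^*,\alpha p^{-s})}\,\frac{\Gamma(s)}{(4\pi)^s}\,L^{(p)}(f,g^*,s).
\]
\end{proposition}

\begin{proof}
Take $r$ and $\operatorname{Re}s$ large. Substituting $-1/(p^r\tau)$ in the series $E_s$, and extracting the greatest common divisor of $c$ and $d$, gives
\[
W_rE_s=(-1)^wp^{r(w+\sigma)}L(\chi,w+2\sigma)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(p^r)}\chi(d_\gamma)(c_\gamma\tau+d_\gamma)^{-w}(\operatorname{Im}\gamma\tau)^\sigma.
\]
Here $(c_\gamma,d_\gamma)$ is the bottom row of $\gamma$, and $\Gamma_\infty$ is the stabiliser of $\infty$, including $-1$. Write $D(F)=\sum_n a_n(f_\alpha)a_n(F)n^{-s}$. For $h$ as above, we unfold to the strip $0\le x\le1$. Since $(p\alpha)^{-r}p^{r(w+\sigma)}=X^r$, we obtain
\[
\mu(hE_s)=(-1)^w\frac{\Gamma(s)}{(4\pi)^s}L(\chi,w+2\sigma)\,Z(h),\qquad Z(h)=X^rD(W_rh).
\]

As $Uf_\alpha=\alpha f_\alpha$, we have $D(p^\ell VF)=X^{-1}D(F)$. By \eqref{eq:W}, it follows that $Z(h)$ can be computed using any $r\ge0$ such that $h$ has level dividing $p^r$, and that $Z(Vh)=XZ(h)$. Taking $r=b$ for $g$, we get
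\[
Z(P(V)g)=P(X)Z(g)=P(X)\,(pX)^b\lambda_{p^b}(g)\,D(g^*).
\]
Finally, $L(\chi,w+2\sigma)D(g^*)=L^{(p)}(f,g^*,s)/P_p(g^*,\alpha p^{-s})$ by multiplicativity. The case $P=1$ shows that $L^{(p)}(f,g^*,s)$ is entire, and the identity extends meromorphically to all $s$.
\end{proof}

\subsection{The Eisenstein series at a critical point}

\begin{proposition}\label{prop:fourier}
Let $0\le t\le w-1$ be an integer. There are a function $A(y)$ and a polynomial $K$ in two variables such that
\[
E_{\ell+t}=A(y)+\sum_{m\ge1}\Big(\sum_{c\mid m}\chi(c)c^{w-2t-1}\Big)K(m,1/y)\,q^m.
\]
Moreover $K(m,0)=Cm^t$, where $C=(-2i)^w\pi^{t+1}/t!$.
\end{proposition}

\begin{proof}
For $m\ne0$ and $\operatorname{Re}s$ large, summing over $d$ gives
\[
\int_0^1E_s(x+iy)e^{-2\pi imx}dx=\sum_{0<c\mid m}\chi(c)c^{1-w-2\sigma}\int_{-\infty}^{\infty}(x+iy)^{-w}\Big(\frac{y}{x^2+y^2}\Big)^\sigma e^{-2\pi imx}dx.
\]
Rotate each half of the real axis through $\pi/4$, into the lower half-plane if $m>0$ and into the upper half-plane if $m<0$. During the rotation $x^2+y^2$ keeps positive real part. On the new contour the integrand decays exponentially, so the identity holds there for all $s$.

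At $s=\ell+t$ we have $\sigma=-j$, where $j=w-1-t\ge0$, and $1-w-2\sigma=w-2t-1$. The integrand becomes
\[
y^{-j}(x-iy)^j(x+iy)^{-t-1}e^{-2\pi imx},
\]
whose only pole is at $x=-iy$. The integral thus vanishes for $m<0$. For $m>0$, putting $x=v-iy$, it equals $e^{-2\pi my}K(m,1/y)$, where
\[
K(m,Y)=-2\pi i\operatorname*{Res}_{v=0}\frac{(Yv-2i)^je^{-2\pi imv}}{v^{t+1}}.
\]
This is a polynomial, and $K(m,0)=(-2\pi i)^{t+1}(-2i)^jm^t/t!=Cm^t$.
\end{proof}

\subsection{Removing the non-holomorphic terms}

\begin{proposition}\label{prop:Q}
Suppose $H\in\cC_k(p^r,\psi)$ has the form $\sum_{j=0}^ny^{-j}H_j$, with each $H_j$ a convergent power series in $q$. Then there is a monic polynomial $Q$, with all its roots in $p\overline{\ZZ}$, such that
\[
Q(U)H=Q(U)H_0\in S_k(p^r,\psi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:U}, $Q(U)H=\sum_jy^{-j}Q(p^jU)H_j$ for any polynomial $Q$. By induction it suffices to kill $H_n$ when $n\ge1$, since the holomorphic elements of $\cC_k(p^r,\psi)$ are cusp forms.

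We first recall why $H_n$ is a modular form. The coefficients of a polynomial in $1/y$ over the holomorphic functions are unique, as one sees by applying $y^2\partial/\partial\bar\tau$. For $\gamma\in\mathrm{SL}_2(\ZZ)$ with bottom row $(c,d)$, we have
\[
1/\operatorname{Im}\gamma\tau=(c\tau+d)^2/y-2ic(c\tau+d).
\]
So $H|_k\gamma$ is again such a polynomial, with leading coefficient $H_n|_{k-2n}\gamma$. A Fourier coefficient of $H|_k\gamma$ of negative index is a polynomial in $1/y$ times a growing exponential. It must vanish, because $H|_k\gamma$ is bounded as $y\to\infty$. Hence $H_n\in M_{k-2n}(p^r,\psi)$, a space which is zero in negative weight.

This space is finite-dimensional, and the eigenvalues of $U$ on it are algebraic integers. The characteristic polynomial $Q_n$ of $p^nU$ on it therefore has its roots in $p\overline{\ZZ}$, and $Q_n(p^nU)H_n=0$.
\end{proof}

\begin{remark}
This is a finite-dimensional form of the known principle that ordinary nearly holomorphic forms are holomorphic; compare \cite[\S 2]{DR} and \cite{Ur}. Spectral projectors for $U$ on nearly holomorphic forms were used by Panchishkin \cite{Pa} to construct $p$-adic $L$-functions.
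\end{remark}

\section{The interpolation formula}\label{sect:main}

Let $\cL$ be the function of Definition \ref{def:L}, for any branch $\cT_\fa$ and any modular family $\cR$.

\begin{definition}
With $\Gamma_\CC(s)=(2\pi)^{-s}\Gamma(s)$, put
\[
\Lambda^{(p)}(f,g^*,s)=\Gamma_\CC(s)\,\Gamma_\CC(s-\ell+1)\,L^{(p)}(f,g^*,s).
\]
\end{definition}

\begin{theorem}[Loeffler]\label{thm:main}
Let $(f,\theta^t(g))$ be a point of $\cA$, where $f$ has weight $k\ge2$, $g$ is new of weight $\ell\ge1$ and level $p^b$, and $0\le t\le k-\ell-1$. Then
\[
\cL(f,\theta^t(g))=2^{1-k}(-1)^ti^{k+\ell}\Big(\frac{p^{t+1}}{\alpha}\Big)^b\lambda_{p^b}(g)\,
\frac{P_p(g,p^t\alpha^{-1})}{P_p(g^*,p^{-(\ell+t)}\alpha)}\,
\frac{\Lambda^{(p)}(f,g^*,\ell+t)}{\Ead(f)\langle f,f\rangle}.
\]
\end{theorem}

\begin{proof}
Call the point $\nu$. The specialisation of $\cE$ is
\[
\cE_\nu=\sum_{p\nmid m}\Big(\sum_{c\mid m}\chi(c)c^{w-2t-1}\Big)q^m,
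\]
and $\Xi_\nu=e(\theta^t(g^{[p]})\cdot\cE_\nu)$. Put $F=g^{[p]}\cdot\theta^t\cE_\nu$. All these series have $p$-integral coefficients. If $p^n\mid m+m'$, then $m^t\equiv(-m')^t\bmod p^n$; so
\[
U^nF\equiv(-1)^tU^n\big(\theta^t(g^{[p]})\cdot\cE_\nu\big)\bmod p^n.
\]
Hence $eF=(-1)^t\Xi_\nu$.

Now let $H=C^{-1}U(g^{[p]}E_{\ell+t})$, which lies in $\cC_k(p^r,\chi_f)$ for large $r$. As $g^{[p]}$ is supported on exponents prime to $p$, only the Fourier terms of $E_{\ell+t}$ of index prime to $p$ contribute to $H$. In particular $A(y)$ drops out. By Proposition \ref{prop:fourier} and \eqref{eq:U}, $H$ is a polynomial in $1/y$ with constant coefficient $H_0=UF$. Proposition \ref{prop:Q} gives a classical cusp form
\[
h=Q(U)H=Q(U)UF,
\]
and $Q(\alpha)\ne0$ because $\alpha$ is a $p$-adic unit. The two expressions for $h$ give, respectively,
\[
\mu(h)=\alpha Q(\alpha)\,C^{-1}\mu(g^{[p]}E_{\ell+t}),\qquad
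\lambda_{f,\alpha}(eh)=\alpha Q(\alpha)\,(-1)^t\cL(\nu).
\]
By Propositions \ref{prop:mu} and \ref{prop:norm}, we conclude that
\[
\cL(\nu)=\frac{(-1)^{t+k}\,\mu(g^{[p]}E_{\ell+t})}{C\,\Ead(f)\langle f,f\rangle}.
\]

In view of \eqref{eq:new}, the numerator is given by Proposition \ref{prop:unfold} with $P=P_p(g,\cdot)$, $s=\ell+t$ and $X=p^t/\alpha$. The factor $P_p(g^*,p^{-(\ell+t)}\alpha)$ is non-zero, since the reciprocal roots of $P_p(g^*,\cdot)$ divide $p^{\ell-1}$. The remaining constant is
\[
\frac{(-1)^{k+w}\,\Gamma(\ell+t)}{C\,(4\pi)^{\ell+t}}
=\frac{(-1)^k\,\Gamma(\ell+t)\,t!}{(2i)^w\,(4\pi)^{\ell+t}\,\pi^{t+1}}
=2^{1-k}i^{k+\ell}\,\Gamma_\CC(\ell+t)\,\Gamma_\CC(t+1).\qedhere
\]
\end{proof}

\begin{remark}
Taking $\cR=\cT(\bar\rho_2)$, and $\cT_\fa$ a branch with residual representation $\bar\rho_1$, gives the theorem of \cite[\S 4]{Lo20}. That paper does not specify the normalisations of $\Gamma_\CC$, $G(\chi_f)$, $\lambda_{p^b}(g)$ and $\langle f,f\rangle$. With those fixed here, its formula holds exactly as printed. Our $\lambda_{p^b}(g)$ is that of \cite{HL}. If the factor $p^{-a}$ is omitted from \eqref{eq:pet}, then $p^{k-1}$ must be changed to $p^{k-2}$ in the case $a\ge1$ of Definition \ref{def:ad}; this is the exponent in \cite[Theorem A]{HL}.
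\end{remark}

\section{Other approaches}

\subsection{The construction}

In \cite{Lo20} and \cite{HL}, the series $\cG$ and $\cE$ are first shown to be $p$-adic modular forms over the base, using Gouv\^ea's duality for $\cG$. Proposition \ref{prop:Xi} needs only compactness and classical forms. In particular, we never have to interpret $\theta^t(g^{[p]})$, or an Eisenstein series of negative weight, as anything more than a $q$-series.

\subsection{The factor at $p$}

Moving $\theta^t$ from one factor to the other under $e$ is Hida's device, and Euler factors of the present shape already occur in \cite{Hi88}. Hao and Loeffler pass from the depleted Eisenstein series to Kato's series by an Atkin--Lehner operator, and recover the factor from the effect of that operator on the coefficients of $f$ and $g$. Their calculation also has to handle tame level, which we do not consider. Chen and Hsieh \cite{CH}, for two Hida families, use Jacquet's adelic theory. Here the factor comes from the identity $Z(Vh)=XZ(h)$, which does not depend on the local type of $g$, the conductor of $\chi$, or the relative sizes of $a$ and $b$.

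\subsection{The critical range}

The argument of \cite{Lo18} uses two families of differentiated Eisenstein series, which together cover the critical range, and the compatibility of holomorphic and overconvergent projection. In our ordinary setting, Propositions \ref{prop:fourier} and \ref{prop:Q} replace these tools. They require no Maass--Shimura operators, no functional equation or constant term for $E_s$, and no rationality theorem for nearly holomorphic forms. The complex and $p$-adic calculations meet only in the classical cusp form $h$.

\begin{thebibliography}{Lo20}

\bibitem[AL]{AL} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. \textbf{48} (1978), 221--243.

\bibitem[B\"o]{Bo} G. B\"ockle, \emph{On the density of modular points in universal deformation spaces}, Amer. J. Math. \textbf{123} (2001), 985--1007.

\bibitem[CH]{CH} S.-Y. Chen and M.-L. Hsieh, \emph{On primitive $p$-adic Rankin--Selberg $L$-functions}, Adv. Stud. Pure Math. \textbf{86}, Math. Soc. Japan, 2020.

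\bibitem[DR]{DR} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 779--832.

\bibitem[Em]{Em} M. Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\mathrm{GL}_{2/\QQ}$}, preprint, 2011.

\bibitem[HL]{HL} Z. Hao and D. Loeffler, \emph{$p$-adic Rankin--Selberg $L$-functions in universal deformation families and functional equations}, arXiv:2405.12611.

\bibitem[Hi85]{Hi85} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. I}, Invent. Math. \textbf{79} (1985), 159--195.

\bibitem[Hi86]{Hi86} H. Hida, \emph{Galois representations into $\mathrm{GL}_2(\Zp[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

\bibitem[Hi88]{Hi88} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. II}, Ann. Inst. Fourier \textbf{38} (1988), no.~3, 1--83.

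\bibitem[Hi93]{Hi93} H. Hida, \emph{Elementary theory of $L$-functions and Eisenstein series}, Cambridge Univ. Press, 1993.

\bibitem[Lo18]{Lo18} D. Loeffler, \emph{A note on $p$-adic Rankin--Selberg $L$-functions}, Canad. Math. Bull. \textbf{61} (2018); arXiv:1704.04049.

\bibitem[Lo20]{Lo20} D. Loeffler, \emph{$P$-adic $L$-functions in universal deformation families}, arXiv:2003.13738, version of March 2020.

\bibitem[Mi]{Mi} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Pa]{Pa} A. A. Panchishkin, \emph{Two variable $p$-adic $L$ functions attached to eigenfamilies of positive slope}, Invent. Math. \textbf{154} (2003), 551--615.

\bibitem[Sh76]{Sh76} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. \textbf{29} (1976), 783--804.

\bibitem[Sh07]{Sh07} G. Shimura, \emph{Elementary Dirichlet series and modular forms}, Springer, 2007.

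\bibitem[Ur]{Ur} E. Urban, \emph{Nearly overconvergent modular forms}, Iwasawa theory 2012, Springer, 2014, 401--441.

\end{thebibliography}

\end{document}
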